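\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rb}{\overline{\mathbb{R}}{}^n}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{center}
{\bf \large Extremal mappings for Teichm\"uller's problem in space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} Teichm\"uller's extremal problem is solved in every dimension for four points on a circle. The least outer and the least inner dilatation of a quasiconformal map of $\Rb$ between two such quadruples, in the same cyclic order, are quotients of capacities of Teichm\"uller rings. An extremal map is affine in the coordinates formed by the $n$-harmonic potential of the ring and its conjugate. It follows that the Schwarz lemma for quasiregular maps is sharp for every dimension, every inner dilatation and every point. Its distortion function is shown to be nonincreasing in $n$, so the plane bound holds in all dimensions. Finally, for the maximal dilatation and $n\ge3$, the four point bounds are never attained, but they give the correct exponent of the optimal quasisymmetry function as $K\to\infty$.

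\section{Introduction}

The classical distortion theorems for plane quasiconformal maps are sharp because conformal coordinates turn them into problems about rectangles, which are solved by affine maps. In $\Rn$, $n\ge3$, many of the inequalities survive, thanks to F.~W.~Gehring's symmetrization theorem \cite{g1}. The conformal coordinates do not survive, and a distortion bound in space is usually known to be sharp only in the limit $K\to1$.

The basic example is the Schwarz lemma of O.~Martio, S.~Rickman and J.~V\"ais\"al\"a. Let $K_I(f)$, $K_O(f)$ and $K(f)=\max\{K_I(f),K_O(f)\}$ be the inner, outer and maximal dilatations of $f$. Let $\gamma_n(s)$, $s>1$, be the capacity of the Gr\"otzsch ring, whose complementary components are $\overline B{}^n$ and $[se_1,\infty]$, and put
\[
\p_{K,n}(r)=1/\gamma_n^{-1}(K\gamma_n(1/r)),\qquad 0<r<1 .
\]

\begin{theorem}\label{schwarz}{\rm (\cite{mrv}, \cite[Theorem 11.2]{vu1})}
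If $f\colon B^n\to B^n$ is quasiregular, $f(0)=0$ and $K_I(f)\le K$, then $|f(x)|\le\p_{K,n}(|x|)$ for $0<|x|<1$.
\end{theorem}

For $n=2$ this is the sharp theorem of Hersch and Pfluger \cite{hp}. For $n\ge3$ and $K>1$ no case of equality seems to have been known. The purpose of this paper is to construct the missing extremal maps, for this theorem and for the four point problem behind it.

Let $\N_n$ be the class of quasiconformal homeomorphisms of $\Rb=\Rn\cup\{\infty\}$ that fix $0$, $e_1$ and $\infty$. For $t>0$ let
\[
E=[0,e_1],\qquad F_t=\{-re_1: r\ge t\}\cup\{\infty\},
\]
and let $\tau_n(t)$ be the capacity of the Teichm\"uller ring $\Rb\setminus(E\cup F_t)$. With $\omega_{k}$ the area of the unit sphere $S^k$, we write
\[
T_n(t)=\left(\frac{\omega_{n-1}}{\tau_n(t)}\right)^{1/(n-1)},\qquad
\sigma_{K,n}(t)=\tau_n^{-1}\left(\frac{\tau_n(t)}{K}\right),
\]
\[
\eta^*_{K,n}(t)=\sup\{|f(x)| : f\in\N_n,\ K(f)\le K,\ |x|\le t\}.
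\]

O.~Teichm\"uller \cite{t} proved that the least dilatation of a map $f\in\N_2$ which preserves orientation and sends $x$ to $y$ is $\exp h(x,y)$, where $h$ is the hyperbolic metric of $\R^2\setminus\{0,e_1\}$. This theorem leads to the identity $\eta^*_{K,2}=\sigma_{K,2}$ of Lehto, Virtanen and V\"ais\"al\"a \cite{lvv} and Agard \cite{ag}. Kl\'en, Todor\v{c}evi\'c and Vuorinen \cite{ktv} asked how far Teichm\"uller's theorem extends to space, and obtained explicit estimates for $K$ close to $1$. These rest on the bound $\eta^*_{K,n}(1)\le\exp(4K(K+1)\sqrt{K-1})$ of \cite{vu2}, \cite[Theorem 14.8]{avv}. Further bounds are given in \cite{avv1,avv2,avv3} and surveyed in \cite{vu3}.

Few extremal problems in space have been solved exactly. The main examples concern spherical rings, affine boundary values \cite{af}, and the wedges, cylinders and cones of Gehring and V\"ais\"al\"a \cite{gv}. For problems with prescribed points, examples have been produced by rotating plane extremal maps about an axis \cite{av,avv1}, and they leave a gap to the upper bounds.

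Our first main result solves Teichm\"uller's problem on the $e_1$-axis.

\begin{theorem}\label{main1}
Let $n\ge2$ and $0<s<t$. Among the maps $f\in\N_n$ with $f(-se_1)=-te_1$,
\[
\min K_O(f)=\frac{\tau_n(s)}{\tau_n(t)},\qquad
\min K_I(f)=\frac{\tau_n(1/t)}{\tau_n(1/s)} .
\]
\end{theorem}

After M\"obius transformations and, if necessary, passage to the inverse, this covers any two quadruples which lie on circles in the same cyclic order. For $n=2$ both minima are Teichm\"uller's value $\exp h(-se_1,-te_1)$.

The lower bounds in Theorem \ref{main1} are classical, and the new assertion is that they are attained. To prove it, we regard a half-plane bounded by the axis as the hyperbolic plane. The potential of the ring and its conjugate function map this half-plane onto a rectangle. We compress the rectangle affinely and rotate the resulting map about the axis. The difficulty is to show that the direction of greatest stretching is everywhere that of the gradient of the potential, for which no formula is available. This will follow from a comparison principle for the Gauss equation of the hyperbolic metric in the new coordinates.

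In the unit ball the same maps solve the two point problem completely.

\begin{theorem}\label{main2}
Let $n\ge2$ and $0<r<R<1$. Among the quasiconformal maps $f$ of $B^n$ onto itself with $f(0)=0$ and $f(re_1)=Re_1$,
\[
\min K_I(f)=\frac{\gamma_n(1/R)}{\gamma_n(1/r)},\qquad
\min K_O(f)=\frac{\gamma_n(1/\sqrt{1-r^2})}{\gamma_n(1/\sqrt{1-R^2})}.
\]
In particular, equality is attained in Theorem \ref{schwarz} for every $n$, $K$ and $x$.
\end{theorem}

The plane map constructed for one dimension can be rotated in any other dimension. This gives our third result.

\begin{theorem}\label{main3}
For $2\le m\le n$ and $0<s<t$,
\[
\frac{\tau_m(s)}{\tau_m(t)}\le\frac{\tau_n(s)}{\tau_n(t)}\le
\left(\frac{\tau_m(s)}{\tau_m(t)}\right)^{(n-1)/(m-1)} .
\]
For $K\ge1$ the functions $\p_{K,n}$ and $\sigma_{K,n}$ are nonincreasing in $n$, and
\[
\p_{K,n}(r)\le\p_{K,2}(r)\le 4^{1-1/K}r^{1/K},\qquad
\eta^*_{K,n}(t)\le 1+\eta^*_{K,2}(t).
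\]
\end{theorem}

Thus the Hersch--Pfluger inequality holds unchanged in all dimensions, and it is the best dimension-free Schwarz lemma. It improves the dimension-free bound $4^{1-1/K^2}r^{1/K}$ of Anderson, Vamanamurthy and Vuorinen \cite{avv2}.

In space the maximal dilatation behaves differently from $K_I$ and $K_O$. Our last result shows that the capacity bounds are never attained for it, although they have the right growth.

\begin{theorem}\label{main4}
Let $n\ge3$.

(1) If $f$ minimizes $K_O$ in Theorem \ref{main1}, then $K_I(f)=K_O(f)^{n-1}$. If $f$ minimizes $K_I$, then $K_O(f)=K_I(f)^{n-1}$. Hence $K(f)$ is strictly greater than both minima for every $f\in\N_n$ with $f(-se_1)=-te_1$.

(2) For $K\ge1$ and $t>0$,
\[
0\le K^{1/(n-1)}T_n(t)-\log\eta^*_{K,n}(t)\le K^{1/n}\log\bigl(\lambda_n^2(1+1/t)\bigr),
\]
where $\lambda_n$ is the Gr\"otzsch ring constant. In particular,
\[
\lim_{K\to\infty}K^{-1/(n-1)}\log\eta^*_{K,n}(t)=T_n(t).
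\]
\end{theorem}

For $t=1$ the limit is the exponent in Gehring's bound $\exp(K^{1/(n-1)}T_n(1))$ of 1962 for the linear dilatation \cite[Lemma 8]{g2}. Rotation of the plane extremal map gives only $T_2(1)=\pi$ as a lower bound for this limit.

We do not solve Teichm\"uller's problem for points off the axis, nor find the exact least maximal dilatation; see Remark \ref{open}. Section \ref{prel} introduces the coordinates, Section \ref{stretch} contains the comparison principle and the extremal map, and the four theorems are proved in Section \ref{mainsec}.

\section{Preliminary results}\label{prel}

We follow the definitions of \cite{v}. If $a_1\ge\dots\ge a_n$ are the singular values of the derivative of a quasiconformal map $f$, then $K_O(f)$ and $K_I(f)$ are the essential suprema of $a_1^n/(a_1\cdots a_n)$ and $a_1\cdots a_n/a_n^n$. Both are submultiplicative, and
\begin{equation}\label{dil}
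K_I(f)=K_O(f^{-1}),\quad K_I(f)\le K_O(f)^{n-1},\quad M(f\Gamma)\le K_I(f)M(\Gamma),
\end{equation}
where $M(\Gamma)$ is the modulus of a curve family $\Gamma$. The function $\tau_n$ is a decreasing homeomorphism of $(0,\infty)$, and by \cite[Sections 5 and 7]{vu1}
\begin{equation}\label{gamtau}
\gamma_n(\sqrt{1+t})=2^{n-1}\tau_n(t),
\end{equation}
\begin{equation}\label{Tbound}
\log(1+t)\le T_n(t)\le\log\bigl(\lambda_n^2(1+t)\bigr).
\end{equation}

A continuous function $U\colon\Rb\to[0,1]$ of class $W^{1,n}_{\rm loc}(\Rn)$ is \emph{admissible} for a pair $(E',F')$ if $U=0$ on $E'$ and $U=1$ on $F'$. Its energy is $I(U)=\int_{\Rn}|\nabla U|^n\,dx$. We use three standard facts.
\begin{itemize}
\item[(a)] Exactly one function $u=u_t$ admissible for $(E,F_t)$ has the least energy, $I(u)=\tau_n(t)$. In the ring, $u$ is $n$-harmonic and $0<u<1$ \cite{g2,mo,hkm}.
\item[(b)] $n$-harmonic functions obey the comparison principle \cite{hkm}. They are of class $C^1$, they are $C^\infty$ where the gradient is not zero, and they satisfy $r|\nabla u(x)|\le C(n)\operatorname{osc}_{B^n(x,r)}u$ on balls in their domain \cite{l2}.
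\item[(c)] Let $U\colon\Rb\to[0,1]$ be continuous and of class $W^{1,n}_{\rm loc}(\Rn)$. Its spherical symmetrization $U^*$ is, on each sphere $|x|=r$, the nondecreasing function of the angle between $x$ and $e_1$ which is equimeasurable with $U$. Then $U^*$ is continuous and of class $W^{1,n}_{\rm loc}(\Rn)$, and $I(U^*)\le I(U)$ \cite{g1,mo}, \cite[Chapter 7]{ba}.
\end{itemize}

Let $j_t$ be the inversion in the sphere $S^{n-1}(e_1,\sqrt{1+t})$, and $k_t$ the inversion in $S^{n-1}(-te_1,\sqrt{t(1+t)})$. The first exchanges $e_1$ with $\infty$ and $0$ with $-te_1$, and hence $E$ with $F_t$. The second exchanges $0$ with $e_1$ and $-te_1$ with $\infty$, and preserves $E$ and $F_t$. By uniqueness and the conformal invariance of $I$,
\begin{equation}\label{sym}
u_t\circ j_t=1-u_t,\qquad u_t\circ k_t=u_t .
\end{equation}

The next lemma contains the known inequalities which we shall prove to be sharp; compare \cite{g2,avv1,vu1}. We give the proof because we shall need the case of equality.

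\begin{lemma}\label{lower}
Let $f\in\N_n$, $K_O(f)\le K$ and $x\in\Rn\setminus\{0,e_1\}$.

(1) Let $U$ be admissible for $(E,F')$, where $F'$ is a continuum containing $f(x)$ and $\infty$. Then $(U\circ f)^*$ is admissible for $(E,F_{|x|})$ and
\[
\tau_n(|x|)\le I((U\circ f)^*)\le K I(U).
\]

(2) $\max\{|f(x)|,|f(x)-e_1|\}\le1+\sigma_{K,n}(|x|)$.
\end{lemma}

\begin{proof}
\textit{(1)} The function $U\circ f$ belongs to $W^{1,n}_{\rm loc}(\Rn)$, and a change of variables gives $I(U\circ f)\le KI(U)$. It vanishes on the continuum $f^{-1}E$, which meets every sphere about $0$ of radius at most $1$. It equals $1$ on $f^{-1}F'$, which meets every such sphere of radius at least $|x|$. Now apply (c).

\textit{(2)} Suppose that $|f(x)-e_1|=1+t$ with $t>0$. Let $O$ be a rotation with center $e_1$ taking $f(x)$ to $-te_1$. Put $U=u_t$ in $B^n(e_1,\sqrt{1+t})$ and $U=u_t\circ O$ elsewhere. By \eqref{sym} both functions equal $1/2$ on the boundary sphere. So $U$ is admissible for $(E,O^{-1}F_t)$, and $I(U)=\tau_n(t)$. By (1), $t\le\sigma_{K,n}(|x|)$. The bound for $|f(x)|$ is obtained in the same way, with the endpoints of $E$ interchanged in the construction of $U$.
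\end{proof}

Write the points of $\Rn$ as $x=(\xi,y\zeta)$ with $\xi\in\R$, $y\ge0$ and $\zeta\in S^{n-2}$, and put $z=\xi+iy$. Let $\Hh=\{z:y>0\}$ carry the hyperbolic metric $|dz|/y$. The closure and the boundary of $\Hh$ are understood to contain $\infty$. Off the axis,
\begin{equation}\label{product}
|dx|^2=y^2\left(\frac{|dz|^2}{y^2}+|d\zeta|^2\right).
\end{equation}
By uniqueness $u=u_t$ depends only on $z$, so it is a continuous function on $\overline\Hh$. In $\Hh$ it is a weak solution of
\begin{equation}\label{pde}
\operatorname{div}\bigl(y^{n-2}|\nabla u|^{n-2}\nabla u\bigr)=0 .
\end{equation}
The boundary of $\Hh$ consists of $E$, $F_t$ and the two \emph{gaps} $(-t,0)$ and $(1,\infty)$.

The proof of the next lemma combines two known devices: comparison with dilates, as in \cite{l1}, and the Beltrami equation for the complex gradient, as in \cite{bi,as}.

\begin{lemma}\label{nocrit}
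In $\Hh$ we have $z\cdot\nabla u\ge0$, $(z-1)\cdot\nabla u\ge0$ and $\nabla u\ne0$.
\end{lemma}

\begin{proof}
Let $x_0\in\{0,e_1\}$ and $D(x)=x_0+\lambda(x-x_0)$, where $1<\lambda<1+t$. Then $D^{-1}E\subset E$, and $D^{-1}F_t$ contains $F_t$ and does not meet $E$. Both $u$ and $u\circ D$ are $n$-harmonic outside $E\cup D^{-1}F_t$, and $u\le u\circ D$ on this set. Hence $u\le u\circ D$ everywhere. Letting $\lambda\to1$ gives the first two assertions.

The function $\chi=u_\xi-iu_y$ is continuous in $\Hh$. On the open set $\Omega=\{\chi\ne0\}$ it is smooth, and \eqref{pde} reads
\[
\Delta u+(n-2)u_{\nu\nu}+(n-2)u_y/y=0,\qquad \nu=\overline\chi/|\chi| ,
\]
where $u_{\nu\nu}$ is the Hessian of $u$ evaluated at $\nu$. Since $\Delta u=2\chi_{\bar z}$ and $u_{\nu\nu}=\chi_{\bar z}+\operatorname{Re}(\nu^2\chi_z)$,
\[
|\chi_{\bar z}|\le\frac{n-2}{n}\left(|\chi_z|+\frac{|\chi|}{y}\right)\quad\text{in }\Omega .
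\]
Fix a disk $B$ with compact closure in $\Hh$. There are bounded measurable functions $\mu$ and $\gamma$, vanishing outside $B\cap\Omega$, such that $|\mu|\le(n-2)/n$ and $\chi_{\bar z}=\mu\chi_z+\gamma\chi$ in $B\cap\Omega$. By \cite{ab} there are a quasiconformal homeomorphism $\phi$ of the plane and a continuous function $\psi\in W^{1,2}_{\rm loc}$ with
\[
\phi_{\bar z}=\mu\phi_z,\qquad \psi_{\bar z}=\mu\psi_z+\gamma .
\]
In $B\cap\Omega$ the function $e^{-\psi}\chi$ solves the same equation as $\phi$. Therefore $H=(e^{-\psi}\chi)\circ\phi^{-1}$ is continuous in $\phi B$ and holomorphic where it is not zero. By Rad\'o's theorem $H$ is holomorphic in $\phi B$.

Thus in each such disk $\chi=e^\psi H\circ\phi$ either vanishes identically or has only isolated zeros. As $\Hh$ is connected and $u$ is not constant, all zeros are isolated. On a small circle around a zero, $\chi$ and hence $z\chi$ would have positive winding number about $0$. This is impossible, because $\operatorname{Re}(z\chi)=z\cdot\nabla u\ge0$.
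\end{proof}

It follows that $u$ is smooth in $\Hh$. By \eqref{pde} there is a smooth function $v=v_t$ in $\Hh$ with
\begin{equation}\label{conj}
dv=(y|\nabla u|)^{n-2}(u_\xi\,dy-u_y\,d\xi).
\end{equation}
It is the hyperbolic counterpart of the stream function of a plane $p$-harmonic function \cite{al}. Put
\[
b_t=\tau_n(t)/\omega_{n-2},\qquad Q_t=(0,1)\times(0,b_t),
\]
where $\omega_0=2$.

\begin{proposition}\label{rect}
With a suitable additive constant in $v$, the map $\Phi_t=(u,v)$ is a sense-preserving diffeomorphism of $\Hh$ onto $Q_t$. The function $v$ extends continuously to the gaps, with the value $0$ on one and $b_t$ on the other. Each level set $L_c=\{z\in\Hh:u(z)=c\}$, $0<c<1$, is an open arc whose two ends accumulate on different gaps.
\end{proposition}

\begin{proof}
The Jacobian of $\Phi_t$ is $y^{n-2}|\nabla u|^n>0$. Since $u$ is $C^1$ in the ring and symmetric about the axis, $\nabla u$ extends continuously to the gaps, and $u_y=0$ there. By \eqref{conj}, $v$ extends continuously to each gap and is constant on it.

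Fix $c\in(0,1)$. By the comparison principle every component of $\{u<c\}\subset\Rb$ meets $E$, so this set is connected. Its projection to $\overline\Hh$ is connected and relatively open, and so it remains connected when the points of $\partial\Hh$ are removed. The same holds for $\{u>c\}$. Hence $\Hh\setminus L_c$ has exactly two components.

The set $L_c$ is a one-dimensional submanifold, closed in $\Hh$, and $v$ is strictly monotone along each of its components. Each component is therefore a properly embedded open arc. Two such arcs would divide $\Hh$ into three parts, so there is exactly one.

The cluster set of an end of $L_c$ is a connected subset of $\partial\Hh$ on which $u=c$. It thus lies in one gap, and along this end $v$ tends to its value on that gap. By strict monotonicity the limits at the two ends differ. So the values on the gaps are distinct, and we normalize them to be $0$ and $b>0$. Then $v$ maps each $L_c$ bijectively onto $(0,b)$, and $\Phi_t$ is a diffeomorphism onto $(0,1)\times(0,b)$. Finally,
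\[
\tau_n(t)=\omega_{n-2}\int_{\Hh}y^{n-2}|\nabla u|^n\,d\xi\,dy=\omega_{n-2}\,b. \qedhere
\]
\end{proof}

\section{Stretching estimate}\label{stretch}

From now on we use $(u,v)$ as coordinates in $\Hh$ and regard
\[
w=w_t=\frac1{y|\nabla u_t|}
\]
as a function on $Q_t$. The forms $du$ and $dv$ are orthogonal, and their hyperbolic norms are $w^{-1}$ and $w^{1-n}$. Hence
\begin{equation}\label{metric}
\frac{|dz|^2}{y^2}=w^2\,du^2+w^{2n-2}\,dv^2 .
\end{equation}
A metric $X^2du^2+Y^2dv^2$ has curvature $-\bigl((Y_u/X)_u+(X_v/Y)_v\bigr)/(XY)$. As \eqref{metric} has curvature $-1$, the function $w$ satisfies
\begin{equation}\label{gauss}
(p(w))_{uu}+(q(w))_{vv}=w^n,
\end{equation}
where $p$ and $q$ are strictly increasing functions on $(0,\infty)$ with
\[
p'(w)=(n-1)w^{n-3},\qquad q'(w)=w^{1-n}.
\]

By a \emph{solution} we mean a smooth positive solution of \eqref{gauss} on a bounded open rectangle with sides parallel to the axes. A solution is \emph{large} if it tends to $\infty$ at the boundary. Both classes are preserved by translations, and by replacing $w(u,v)$ with
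\begin{equation}\label{scale}
\lambda\,w(\lambda u,\lambda^{n-1}v),\qquad\lambda>0,
\end{equation}
since these operations only change the coordinates in \eqref{metric}.

\begin{lemma}\label{large}
The function $w_t$ is a large solution on $Q_t$.
\end{lemma}

\begin{proof}
For $x=(\xi,y\zeta)$ the ball $B^n(x,y/2)$ does not meet the axis. By (b), $y|\nabla u(x)|$ is at most $2C(n)$ times the oscillation of $u$ on this ball. When $z\to\partial\Hh$, the chordal diameter of the ball tends to $0$. So does the oscillation, because $u$ is continuous on $\Rb$.
\end{proof}

For $n=2$ the next lemma is the monotonicity of the hyperbolic metric with respect to the domain, in the form given by Ahlfors \cite{ah}.

\begin{lemma}\label{comparison}
Let $W$ be a large solution on $Q$, and let $w$ be a solution on a rectangle containing $Q$. Then $w\le W$ in $Q$.
\end{lemma}

\begin{proof}
Assume first that $w$ is defined on a neighborhood of $\overline Q$. Then the open set $D=\{w>W\}$ has compact closure in $Q$. On each component interval of a horizontal section of $D$, the function $p(w)-p(W)$ is positive, and it vanishes at both endpoints. The integral of its second derivative over the interval is therefore at most $0$. The same is true of $q(w)-q(W)$ on vertical sections. By \eqref{gauss} and Fubini's theorem,
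\[
\int_D(w^n-W^n)\,du\,dv\le0,
\]
so $D$ is empty.

In the general case translate a given point of $Q$ to the origin. For $\lambda>1$, the rescaling \eqref{scale} of $W$ is a large solution on a rectangle whose closure lies in $Q$. Hence $w(0,0)\le\lambda W(0,0)$, and we let $\lambda\to1$.
\end{proof}

\begin{proposition}\label{key}
Let $0<s<t$ and $K=\tau_n(s)/\tau_n(t)=b_s/b_t$. Then for all $(u,v)\in Q_s$
\[
1\le\frac{w_t(u,v/K)}{w_s(u,v)}\le K^{1/(n-1)} .
\]
\end{proposition}

\begin{proof}
Fix $(u,v)$ and put $I_1=(-u,1-u)$ and $I_2=(-v,b_s-v)$. Both intervals contain $0$. Translate $w_s$ so that $(u,v)$ becomes the origin, and $w_t$ so that $(u,v/K)$ becomes the origin. We obtain large solutions on $I_1\times I_2$ and on $I_1\times K^{-1}I_2$, respectively. The second rectangle lies in the first, so $w_s(u,v)\le w_t(u,v/K)$ by Lemma \ref{comparison}.

Now apply \eqref{scale} with $\lambda=K^{1/(n-1)}$ to the translate of $w_s$. The result is a large solution on $\lambda^{-1}I_1\times K^{-1}I_2\subset I_1\times K^{-1}I_2$. Lemma \ref{comparison} gives $w_t(u,v/K)\le\lambda w_s(u,v)$.
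\end{proof}

We can now construct the extremal map. We allow the dimension $m$ of the space to differ from the exponent $n$ used to define the coordinates.

\begin{theorem}\label{extremal}
Let $m,n\ge2$, $0<s<t$ and $K=\tau_n(s)/\tau_n(t)$. There is a sense-preserving map $f\in\N_m$ with
\[
f(-se_1)=-te_1,\qquad f\circ j_s=j_t\circ f,\qquad f\circ k_s=k_t\circ f,
\]
such that $K_O(f)\le K$ if $m\le n$, and $K_O(f)\le K^{(m-1)/(n-1)}$ if $m\ge n$.
\end{theorem}

\begin{proof}
Let $S(u,v)=(u,v/K)$ and
\[
g=\Phi_t^{-1}\circ S\circ\Phi_s\colon\Hh\to\Hh .
\]
This is a sense-preserving diffeomorphism. Let $a=a(u,v)$ be the quotient in Proposition \ref{key}. By \eqref{metric} the principal stretchings of $g$ in the hyperbolic metric are $a$ and $a^{n-1}/K$, and by that proposition
\begin{equation}\label{order}
\frac1K\le\frac{a^{n-1}}{K}\le1\le a\le K^{1/(n-1)} .
\end{equation}
So $g$ is quasiconformal and extends to a homeomorphism of $\overline\Hh$. Since $u_t\circ g=u_s$, it maps $E$ onto $E$ and $F_s$ onto $F_t$. It preserves the orientation of $\partial\Hh$, and therefore it fixes $0$, $1$, $\infty$ and sends $-s$ to $-t$.

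Define a homeomorphism $f$ of $\overline\R{}^m$ by $f(\infty)=\infty$ and
\[
f(\xi,y\zeta)=\bigl(\operatorname{Re}g(z),(\operatorname{Im}g(z))\,\zeta\bigr),\qquad \zeta\in S^{m-2}.
\]
Off the axis $f$ is a sense-preserving diffeomorphism. By \eqref{product} the singular values of its derivative are, up to a common factor,
\[
a,\quad\underbrace{1,\dots,1}_{m-2},\quad a^{n-1}/K .
\]
By \eqref{order} the greatest of them is $a$. The outer dilatation at the point is therefore
\[
\frac{a^m}{a\cdot a^{n-1}/K}=Ka^{m-n},
\]
which satisfies the asserted bounds by \eqref{order}. The axis has $\sigma$-finite $(m-1)$-dimensional measure, so it is removable without increase of the dilatations \cite[Theorem 35.1]{v}.

The inversions $j_t$ and $k_t$ act on $\Hh$ as sense-reversing isometries. By \eqref{sym} and \eqref{conj}, $d(v\circ j_t)=dv$ and $d(v\circ k_t)=-dv$. In the rectangle $Q_t$ they are thus the reflections $(u,v)\mapsto(1-u,v)$ and $(u,v)\mapsto(u,b_t-v)$. The map $S$ intertwines these reflections of $Q_s$ with those of $Q_t$, which proves the two symmetry relations.
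\end{proof}

For $m=n$ we denote this map by $f_{s,t}$. The following description of $w_t$ near the slit $E$ is needed only for Theorem \ref{main4}(1).

\begin{lemma}\label{slit}
There is a constant $c\ge n-1$, depending only on $n$, such that for every $t>0$ we have $uw_t(u,v)\ge c$ in $Q_t$ and
\[
\lim_{u\to0}\int_0^{b_t}(uw_t(u,v))^\kappa\,dv=c^\kappa b_t\qquad\text{for }0<\kappa<n-1 .
\]
\end{lemma}

\begin{proof}
Let $c$ be the infimum of $uw_t(u,v)$ over all $t>0$ and $(u,v)\in Q_t$. The function $(n-1)/u$ satisfies \eqref{gauss}, so $c\ge n-1$ by Lemma \ref{comparison}.

Fix $v\in(0,b_t)$, $t_0>0$ and $(u_0,v_0)\in Q_{t_0}$, and let $\lambda=u_0/u$. For small $u$ the large solution
\[
(u',v')\mapsto\lambda\,w_{t_0}\bigl(\lambda u',\,v_0+\lambda^{n-1}(v'-v)\bigr)
\]
is defined on a subrectangle of $Q_t$ containing $(u,v)$. Lemma \ref{comparison} gives $uw_t(u,v)\le u_0w_{t_0}(u_0,v_0)$. Hence $uw_t(u,v)\to c$ as $u\to0$.

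Next compare $w_t$ with its own rescaled translate, defined on the rectangle with center $(u,v)$ and sides $1/\lambda$ and $b_t/\lambda^{n-1}$. Whenever this rectangle lies in $Q_t$, we get $w_t(u,v)\le\lambda w_t(1/2,b_t/2)$. Choosing the least such $\lambda$, we find for $u\le1/2$ that
\[
uw_t(u,v)\le C(n,t)\bigl(1+\min\{v,b_t-v\}^{-1/(n-1)}\bigr).
\]
The assertion follows by dominated convergence.
\end{proof}

\section{The main results}\label{mainsec}

Let $\iota(x)=x/|x|^2$, and for $f\in\N_n$ put $\hat f=\iota\circ f^{-1}\circ\iota$. The correspondence $f\mapsto\hat f$ is an involution of $\N_n$ which interchanges $K_I$ and $K_O$. Moreover, $f(-se_1)=-te_1$ if and only if $\hat f(-e_1/t)=-e_1/s$.

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{lower}(1) with $U=u_t$ and $x=-se_1$ gives $K_O(f)\ge\tau_n(s)/\tau_n(t)$. By Theorem \ref{extremal} equality holds for $f_{s,t}$. The assertion about $K_I(f)$ is the assertion about $K_O(\hat f)$ for the pair $1/t<1/s$, and $\hat f_{1/t,1/s}$ is extremal.
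\end{proof}

\begin{corollary}\label{growth}
Let $n\ge2$, $K\ge1$, $t>0$ and $f\in\N_n$.

(1) If $K_O(f)\le K$ and $|x|\le t$, then $|f(x)-e_1|\le1+\sigma_{K,n}(t)$.

(2) If $K_I(f)\le K$, then $\sigma_{1/K,n}(t)\le|f(-te_1)|\le1/\sigma_{1/K,n}(1/t)$.

\noindent Each of the three bounds is attained for all $n$, $K$ and $t$.
\end{corollary}

\begin{proof}
The bound in (1) follows from Lemma \ref{lower}(2). Lemma \ref{lower}(1), applied to $f^{-1}$ and $U=u_t$, gives $\tau_n(|f(-te_1)|)\le K\tau_n(t)$, which is the lower bound in (2). For $K=1$ the identity gives equality. For $K>1$, equality holds in (1) for $f_{t,t'}$ at $x=-te_1$, where $t'=\sigma_{K,n}(t)$, and in the lower bound of (2) for $f_{s,t}^{-1}$, where $s=\sigma_{1/K,n}(t)$. The upper bound in (2) is the lower bound for $\iota\circ f\circ\iota$ at $-e_1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $t=r^{-2}-1$, $s=R^{-2}-1$ and $A_t(x)=(e_1-x)/\sqrt{1+t}$. The similarity $A_t$ sends $e_1$ to $0$ and $0$ to $re_1$, and $A_t\circ j_t=\iota\circ A_t$. The same holds for $A_s$, with $R$ in place of $r$.

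A map $f$ as in the theorem extends by reflection to $\Rb$ with the same dilatations \cite[Sections 17 and 35]{v}. Then $G=A_t^{-1}\circ f^{-1}\circ A_s$ satisfies
\begin{equation}\label{ball}
G\in\N_n,\qquad G(-se_1)=-te_1,\qquad G\circ j_s=j_t\circ G,
\end{equation}
and $K_I(f)=K_O(G)$, $K_O(f)=K_I(G)$. Conversely, every $G$ satisfying \eqref{ball} arises in this way.

Both extremal maps $f_{s,t}$ and $\hat f_{1/t,1/s}$ are sense-preserving and satisfy \eqref{ball}. For the first this is stated in Theorem \ref{extremal}. For the second it follows from the last symmetry relation there, since $\iota\circ k_{1/t}\circ\iota=j_t$. By Theorem \ref{main1},
\[
\min K_I(f)=\frac{\tau_n(s)}{\tau_n(t)},\qquad \min K_O(f)=\frac{\tau_n(1/t)}{\tau_n(1/s)},
\]
and \eqref{gamtau} gives the stated formulas. For $K>1$ and $R=\p_{K,n}(r)$ the first minimum equals $K$, which proves the last assertion.
\end{proof}

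\begin{proof}[Proof of Theorem \ref{main3}]
Apply the lower bound of Theorem \ref{main1}, in dimension $m$, to the map of Theorem \ref{extremal}. This gives the first inequality. The second is obtained in the same way with $m$ and $n$ interchanged.

Let $K>1$ and $\tau_n(s)/\tau_n(t)=K$. Then $\tau_m(s)/\tau_m(t)\le K$, so
\[
\sigma_{K,m}(s)\ge t=\sigma_{K,n}(s),\qquad \sigma_{1/K,m}(t)\le s=\sigma_{1/K,n}(t).
\]
By \eqref{gamtau}, $\p_{K,n}(r)=(1+\sigma_{1/K,n}(r^{-2}-1))^{-1/2}$. Hence both $\sigma_{K,n}$ and $\p_{K,n}$ are nonincreasing in $n$. The inequality $\p_{K,2}(r)\le4^{1-1/K}r^{1/K}$ is classical \cite[p.~65]{lv}. Finally, by Lemma \ref{lower}(2),
\[
\eta^*_{K,n}(t)\le1+\sigma_{K,n}(t)\le1+\sigma_{K,2}(t)=1+\eta^*_{K,2}(t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
\textit{(1)} Let $f\in\N_n$, $f(-se_1)=-te_1$ and $K_O(f)=K=b_s/b_t$. We shall show that $K_I(f)\ge K^{n-1}$. By \eqref{dil} this proves the first assertion. The second then follows by passing to $\hat f$, and the third holds because both minima exceed $1$.

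By Lemma \ref{lower}(1) the function $(u_t\circ f)^*$ is admissible for $(E,F_s)$, and its energy is at most $K\tau_n(t)=\tau_n(s)$. By uniqueness,
\begin{equation}\label{equal}
(u_t\circ f)^*=u_s .
\end{equation}
Let $\Gamma_\e$ be the family of the curves $\{(\xi,y\zeta):z\in\Hh,\ u_t(z)=u\}$, where $0<u<\e$ and $\zeta\in S^{n-2}$. These curves run along a thin tube around $E$. We compare the moduli of $\Gamma_\e$ and $f^{-1}\Gamma_\e$ as $\e\to0$. Write $N=(n-1)^2$, and let $c$ be the constant of Lemma \ref{slit}.

{\bf Step A.} \emph{A lower bound for $M(\Gamma_\e)$.} Let $\rho$ be an admissible density, $w=w_t$ and $\kappa=n(n-2)/(n-1)$. By \eqref{product} and \eqref{metric}, arc length on the curves is $yw^{n-1}dv$, and the volume element is $y^nw^n\,du\,dv\,d\zeta$. On each curve H\"older's inequality gives
\[
1\le\left(\int_0^{b_t}\rho\, yw^{n-1}\,dv\right)^n
\le\int_0^{b_t}(\rho yw)^n\,dv\left(\int_0^{b_t}w^\kappa\,dv\right)^{n-1}.
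\]
We divide by the last factor and integrate over $u$ and $\zeta$. Since $0<\kappa<n-1$ and $\kappa(n-1)=N-1$, Lemma \ref{slit} yields
\begin{equation}\label{stepA}
M(\Gamma_\e)\ge(1+o(1))\,\omega_{n-2}\,c^{1-N}b_t^{1-n}\,\frac{\e^N}{N}.
\end{equation}

{\bf Step B.} \emph{An upper bound for $M(f^{-1}\Gamma_\e)$.} Fix $0<\delta<\min\{1,s\}/10$. The points of the two gaps at which $u_t<\e$ tend to $0$ and to $1$, respectively, as $\e\to0$. Since $f$ fixes $0$ and $e_1$, Proposition \ref{rect} shows that for small $\e$ every curve of $f^{-1}\Gamma_\e$ meets all the spheres $|x|=r$, $\delta\le r\le1-\delta$. These curves lie in the set $V=\{u_t\circ f<\e\}$.

By \eqref{equal}, the part of such a sphere where $u_s<\e$ is a cap centered at $re_1$, and it has the same area as the part in $V$. Its angular radius $\Theta(r)>0$ tends to $0$ with $\e$, uniformly in $r$, and its area is at most $\omega_{n-2}(r\Theta(r))^{n-1}/(n-1)$. Put
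\[
J=\int_\delta^{1-\delta}\frac{dr}{r\Theta(r)} .
\]
The density which equals $1/(J|x|\Theta(|x|))$ on $V\cap\{\delta\le|x|\le1-\delta\}$ and vanishes elsewhere is admissible. Therefore
\begin{equation}\label{stepB}
M(f^{-1}\Gamma_\e)\le\frac{\omega_{n-2}}{n-1}\,J^{1-n}.
\end{equation}

{\bf Step C.} \emph{A lower bound for $J$.} In this step $u=u_s$, $v=v_s$ and $z=re^{i\theta}$. Lemma \ref{nocrit} gives $u_r\ge0$ and $(r-\cos\theta)u_r+r^{-1}u_\theta\sin\theta\ge0$. Hence
\[
0\le ru_r\le(2/\delta)\,u_\theta\sin\theta\qquad\text{if }r\le1-\delta\text{ and }\cos\theta\ge1-\delta/2,
\]
and $u_\theta>0$ there because $\nabla u\ne0$. So for small $\e$ the function $\Theta$ is smooth and $|r\Theta'|\le2\Theta/\delta$. The arc $\Lambda=\{re^{i\Theta(r)}:\delta\le r\le1-\delta\}$ thus has hyperbolic length
\[
\int_\delta^{1-\delta}\frac{\sqrt{1+(r\Theta')^2}}{r\sin\Theta}\,dr=(1+o(1))J .
\]
On $\Lambda$ we have $u=\e$. By \eqref{metric} and Lemma \ref{slit}, the same length is at least $(c/\e)^{n-1}\int_\Lambda|dv|$.

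For $l=0,1$ let $C_l(r)=\{z\in\Hh:|z-l|=r\}$ and $B_l=B^n(le_1,4\delta)$. By \eqref{conj} and H\"older's inequality,
\begin{align*}
\frac1{2\delta}\int_{2\delta}^{4\delta}\int_{C_l(r)}|dv|\,dr
&\le\frac1{2\delta\omega_{n-2}}\int_{B_l}|\nabla u|^{n-1}dx\\
&\le C(n)\left(\int_{B_l}|\nabla u|^{n}dx\right)^{(n-1)/n}.
\end{align*}
We can therefore choose $r_0,r_1\in(2\delta,4\delta)$, independent of $\e$, so that the variations of $v$ on $C_0(r_0)$ and $C_1(r_1)$ have sum $\Delta(\delta)$, where $\Delta(\delta)\to0$ as $\delta\to0$. The first semicircle has an endpoint on the gap $(-s,0)$, and the second has one on $(1,\infty)$. The values of $v$ on these gaps differ by $b_s$. For small $\e$ the arc $\Lambda$ meets both semicircles, so $\int_\Lambda|dv|\ge b_s-\Delta(\delta)$. Consequently
\begin{equation}\label{stepC}
J\ge(1+o(1))\,(c/\e)^{n-1}(b_s-\Delta(\delta)).
\end{equation}

Take $\delta$ so small that $\Delta(\delta)<b_s$. We combine \eqref{stepA}, \eqref{stepB} and \eqref{stepC} with $M(\Gamma_\e)\le K_I(f)M(f^{-1}\Gamma_\e)$ and let $\e\to0$. The result is
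\[
K_I(f)\ge\frac{c}{n-1}\left(\frac{b_s-\Delta(\delta)}{b_t}\right)^{n-1}.
\]
Since $c\ge n-1$, letting $\delta\to0$ gives $K_I(f)\ge K^{n-1}$.

\textit{(2)} By definition $T_n(\sigma_{K,n}(t))=K^{1/(n-1)}T_n(t)$. Lemma \ref{lower}(2) and \eqref{Tbound} therefore give
\[
\log\eta^*_{K,n}(t)\le\log(1+\sigma_{K,n}(t))\le K^{1/(n-1)}T_n(t).
\]
For the other inequality let $L=K^{1/n}$ and $t'=\sigma_{L,n}(t)\ge t$. Let $f=f_{t,t'}$, or the identity if $K=1$. Then $K_O(f)=L$ and $K_I(f)\le L^{n-1}$. The radial map $P(x)=|x|^{L-1}x$ has $K_O(P)=L^{n-1}$ and $K_I(P)=L$. Hence $P\circ f\in\N_n$ and $K(P\circ f)\le L^n=K$. Evaluating this map at $-te_1$ and using \eqref{Tbound}, we obtain
\begin{align*}
\log\eta^*_{K,n}(t)&\ge L\log t'=L\bigl(\log(1+t')-\log(1+1/t')\bigr)\\
&\ge L\Bigl(L^{1/(n-1)}T_n(t)-\log\bigl(\lambda_n^2(1+1/t)\bigr)\Bigr).
\end{align*}
As $L^{n/(n-1)}=K^{1/(n-1)}$, the proof is complete.
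\end{proof}

\begin{remark}\label{open}
By Theorem \ref{main1} and Lemma \ref{lower}(2), the optimal quasisymmetry function for the outer dilatation is now known to within $1$ in every dimension:
\[
\sigma_{K,n}(t)\le\sup\{|f(x)|:f\in\N_n,\ K_O(f)\le K,\ |x|\le t\}\le1+\sigma_{K,n}(t).
\]
For $n=2$ the lower bound is the true value \cite{ag}. We do not know whether this is so for $n\ge3$, since it requires control of maps which send $x$ off the axis. The exact value of the least maximal dilatation in Theorem \ref{main1} also remains open for $n\ge3$.
\end{remark}

\end{document}
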